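\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Disc}{Disc}
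\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lead}{lead}

\title{Cutkosky's rule on every sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Cutkosky's rule for convergent scalar Feynman integrals with any number of loops, on all Riemann sheets. For independent masses and momenta, the variation of any branch around any Landau hypersurface of the first type is a cut integral, in which the uncut subgraph is replaced by a linear combination of its own branches. Every such combination occurs.

On the physical sheet, we show that the combination is the physical branch of the subgraph. This holds for all real kinematics in any signature, and for all masses outside a set of codimension two. As an application, we determine the rank and the type of the local monodromy.
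\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Feynman integrals}
A finite graph $G$ with vertices $V$ and oriented edges $E$ defines a multivalued function of momenta and masses. Fix a dimension $D\geq1$ and equip $M=\CC^D$ with the standard quadratic form $q^2$. For edge momenta $q\in M^E$, let $\dv q\in M^V$ be the net flow out of each vertex. The parameter space
\[
 T=T_G=\dv(M^E)\times\CC^E
\]
consists of pairs $(p,\mu)$, where the momenta $p_v$ sum to zero on each connected component of $G$, and $\mu_e=m_e^2$ are the squared masses. For real $p$ and positive $\mu$, the \emph{Feynman integral} is
\begin{equation}\label{eq:FI}
 I_G(p,\mu)=\int_{\dv q=p}\ \prod_{e\in E}P_e^{-\nu_e}\ \td^{Dh_1(G)}q,
 \qquad P_e=q_e^2+\mu_e,
\end{equation}
taken over the $h_1(G)$ real loop momenta. The $\nu_e$ are positive integers, and we assume throughout that
\begin{equation}\label{eq:conv}
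 \omega(\gamma)=\sum_{e\in\gamma}\nu_e-\tfrac{D}{2}h_1(\gamma)>0
 \quad\text{for all}\quad \varnothing\neq\gamma\subseteq E.
\end{equation}
Then \eqref{eq:FI} converges. Any graph satisfies \eqref{eq:conv} once its integrand has been differentiated often enough in the masses. The analytic continuations of $I_G$ to a generic point of $T$ are its \emph{branches}. They span a vector space $\Br_G$ of finite dimension.

\subsection{Cutkosky's rule}
A \emph{cut} is a non-empty subset $C\subseteq E$. We regard the remaining edges $\gamma=E\setminus C$ as a graph with vertex set $V$, so that $I_\gamma$ is a product over connected components (with $I_\varnothing=1$). Integrating first over the loops of $\gamma$ gives
\begin{equation}\label{eq:factor}
 I_G=\int R\cdot I_\gamma(p-\dv q,\mu_\gamma)\ \td^nq,
 \qquad R=\prod_{e\in C}P_e^{-\nu_e},
\end{equation}
where $q\in M^C$ runs over the loop momenta of $G/\gamma$, a space of dimension $n=Dh_1(G/\gamma)$. The \emph{Landau variety of the first type} $L_C\subset T$ is the locus where the quadrics $\set{P_e=0}$, $e\in C$, pinch at a finite value of $q$ \cite{Landau}; see Definition~\ref{def:landau}. Cutkosky \cite{Cutkosky} stated in 1960 that, for $\nu_e=1$, the discontinuity across $L_C$ is
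\begin{equation}\label{eq:cutkosky}
 \Disc I_G=\Cut(I_\gamma),
 \quad\text{where}\quad
 \Cut(\Phi)=\int\prod_{e\in C}2\pi\iu\,\delta(P_e)\cdot\Phi\ \td^nq .
\end{equation}
This raises two problems:
\begin{enumerate}
 \item[\textbf{(P)}] Prove \eqref{eq:cutkosky} for the physical branch of $I_G$, at normal and at anomalous thresholds.
 \item[\textbf{(S)}] Determine the discontinuity across $L_C$ on all other sheets.
\end{enumerate}

For a compact cycle and an isolated simple pinch, formulas like \eqref{eq:cutkosky} follow from Picard--Lefschetz theory \cite{FFLP,Pham:book}. Feynman integrals satisfy neither assumption. The domain of \eqref{eq:FI} is not compact, and the pinch is not isolated when $\gamma$ has loops \cite{LOP}. At one loop, a compactification removes these difficulties \cite{ABDG,Muehlbauer}. The case of several loops is posed as an open problem in \cite[\S6]{Muehlbauer}.

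More is known in the physical region of Minkowski space. There, versions of \textbf{(P)} under non-degeneracy assumptions are due to Pham \cite{Pham:diffusion} and to Bloch and Kreimer \cite{BlochKreimer}; see also \cite{HMSV} and the survey \cite{BDHM}. The same region was studied with microlocal methods in \cite{KawaiStapp,SMJO}. We know of no earlier solution of \textbf{(S)} for general graphs.

\subsection{Arbitrary sheets}
Our main result, Theorem~\ref{thm:main}, solves \textbf{(S)}. Suppose that $L_C$ is a hypersurface, and write $\Var$ for monodromy minus identity along a small loop around a generic point of $L_C$. We construct a surjective linear map $\Br_G\to\Br_\gamma$, $f\mapsto\Phi_f$, such that
\begin{equation}\label{eq:intro-main}
 \Var f=-\Cut(\Phi_f)\quad\text{for all}\quad f\in\Br_G.
\end{equation}
The cut integral is taken over a sphere in the complex mass shell, and the minus sign appears because $\Disc$ goes around $L_C$ clockwise. Moreover, $\Phi_f=0$ if and only if $f$ extends holomorphically across $L_C$. It follows that:
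\begin{itemize}
 \item Infinite momenta on the cut edges do not contribute to the singularity along $L_C$, on any sheet.
 \item Every Landau hypersurface of the first type is a singularity of $I_G$.
 \item The number of independent singular parts along $L_C$ is the product of the numbers of independent branches of the components of $\gamma$.
\end{itemize}

The proof uses no compactification of momentum space. We transfer each differential equation of $I_\gamma$ to one of $I_G$, which then holds on all sheets, and we solve the transferred system modulo holomorphic functions. This transfer is an explicit quantized contact transformation in the sense of \cite{SKK}. The use of Lagrangian Landau varieties and of differential equations to study singularities of Feynman integrals goes back to \cite{KashiwaraKawai,SMJO}.

\subsection{The physical sheet}
Theorem~\ref{thm:physical} treats \textbf{(P)} in every signature. It therefore includes anomalous thresholds at real invariants that no Minkowski momenta can realize. It applies at a single real point, subject to three conditions on the Landau equations. Equal masses, uncut loops, and vertices without external momentum are all allowed. Proposition~\ref{prop:generic} shows that, for any fixed real momenta, the conditions can fail only for masses in a set of codimension two.

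\subsection{Outlook}
Formula \eqref{eq:intro-main} is proved at generic points of $L_C$, with independent masses and a momentum at every vertex (the parameter space of \cite{BlochKreimer}). For special kinematics, an unphysical branch of $I_\gamma$ may itself be singular at the pinch, and then the formula needs to be modified. We do not treat this case, nor massless edges, nor singularities of the second type.

\subsection{Outline of the paper}
In Section~\ref{sec:landau} we describe the Landau varieties, put the pinch into normal form and define the cut integrals. Section~\ref{sec:singular} derives the differential equations attached to a cut and classifies their singular solutions. Section~\ref{sec:physical} deals with \textbf{(P)} and Section~\ref{sec:sheets} with \textbf{(S)}. Appendix~\ref{sec:real} collects three lemmas on real integrals.

\subsection{Two examples}
In both examples, $D=3$ and all $\nu_e=1$.

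\subsubsection{The bubble}
For two parallel edges $1,2$ with total momentum $p$, put $\abs{p}=\sqrt{p^2}$. Then $I_G=2\pi^2A_+$, and $\Br_G$ has the basis
\begin{equation}\label{eq:bubble}
 A_\pm=\frac{1}{\abs{p}}\arctan\frac{\abs{p}}{m_1\pm m_2}
 \qquad\text{and}\qquad\frac1{\abs{p}}.
\end{equation}
For $C=\set{1,2}$, both sides of \eqref{eq:cutkosky} equal $2\pi^3\iu/\sqrt{-p^2}$. For $C=\set{1}$, we have $L_C=\set{\mu_1=0}$, and $\Br_\gamma$ is spanned by the single propagator of edge $2$. Accordingly, the image of $\Var$ is a line, spanned by $A_++A_-$.

\subsubsection{The ice cream cone}
Add a third vertex with momentum $p$, and join it by edges $3,4$ to the two vertices of the bubble. For $C=\set{3,4}$, the Landau variety is $\set{-p^2=(m_3\pm m_4)^2}$ and the sphere in the mass shell is a circle. By \eqref{eq:intro-main}, the variations of the branches of this two-loop integral span the same space as the integrals of the three functions \eqref{eq:bubble} over that circle. Thus $\Var$ has rank three (Corollary~\ref{cor:rank}), whereas a single simple pinch gives rank at most one.

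\section{Landau varieties and cut integrals}\label{sec:landau}

Throughout this section and the next, we fix a cut $C$ with $c=\abs{C}$ edges. We view $T_\gamma$ as the linear subspace of $T$ where $p\in\dv(M^\gamma)$ and $\mu_e=0$ for $e\in C$. The integrand of \eqref{eq:factor} lives on the vector space
\[
 Y=(M\times\CC)^C\times T_\gamma\ \ni\ (q,\mu_C,k,\mu_\gamma).
\]
Let $\kappa\colon Y\to T_\gamma$ be the projection, and let $\varpi\colon Y\to T$ be the linear surjection to $(k+\dv q,\mu)$. Its fibres are the loop momentum spaces of $G/\gamma$. Vectors tangent to these fibres are called vertical. Functions on $T$ and on $T_\gamma$ are regarded as functions on $Y$ via $\varpi$ and $\kappa$, respectively.

\subsection{Landau equations}
We write covectors on $T$ as $\xi=(x,\alpha)$, with $x$ dual to $p$ and $\alpha\in\CC^E$ dual to $\mu$. Define $x_e\in M$ by $x(\dv q)=\sum_e x_e\cdot q_e$.

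\begin{defn}\label{def:landau}
A \textbf{solution} of the Landau equations with support $C$ is a pair $\lambda=(y,\xi)\in Y\times T^*$ with $\alpha_e\neq0$ for all $e\in C$, such that
\begin{equation}\label{eq:landau}
 P_e(y)=0\quad(e\in C)
 \qquad\text{and}\qquad
 \sum_{e\in C}\alpha_e\,\td P_e|_y=\varpi^*\xi .
\end{equation}
We say that it lies over $\varpi(y)$. The set of all solutions is $\Lambda_C$, and the closure of its image in $T$ is the \textbf{Landau variety} $L_C$.
\end{defn}

Written out, \eqref{eq:landau} says that
\begin{equation}\label{eq:landau-solved}
 \xi|_{T_\gamma}=0,\qquad q_e=\frac{x_e}{2\alpha_e},\qquad \mu_e=-q_e^2\qquad(e\in C).
\end{equation}
So $(\kappa,\xi)$ identifies $\Lambda_C$ with a Zariski open subset of $T_\gamma\times T_\gamma^\perp$, the conormal bundle of $T_\gamma$ in $T$. Consider the homogeneous canonical transformation
\begin{equation}\label{eq:chi}
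 \chi(b,\xi)=\big(b+\td\varphi(\xi),\,\xi\big),
 \qquad \varphi(\xi)=\sum_{e\in C}\frac{x_e^2}{4\alpha_e},
\end{equation}
of the cotangent bundle $T\times T^*$. By \eqref{eq:landau-solved} we have $(\varpi(y),\xi)=\chi(\kappa(y),\xi)$. Hence $(\varpi,\xi)$ embeds $\Lambda_C$ as an irreducible conic Lagrangian submanifold that avoids the zero section.

It follows that $L_C$ is an irreducible proper subvariety, and that the closure of $\Lambda_C$ is its conormal variety. Different cuts have disjoint $\Lambda_C$, and thus different $L_C$. If $L_C$ is a hypersurface, then over a dense open subset of it, $\Lambda_C$ is the conormal line bundle without its zero section.

\subsection{Simple solutions}
\begin{defn}
A solution is \textbf{simple} if the differential of $\Lambda_C\to T$ at this point has a one-dimensional kernel. The kernel is then spanned by the rescaling of $\xi$.
\end{defn}

If $L_C$ is a hypersurface, the solutions over its generic points are simple. Conversely, let $\lambda=(y_0,\xi)$ be a simple solution over $b$. Then $\Lambda_C/\CC^\times\to T$ is an immersion at $\lambda$. Its local image is a smooth hypersurface $\ell$, and near $\lambda$, the Lagrangian $\Lambda_C$ is the conormal bundle of $\ell$. We choose coordinates $(t,w)$ centred at $b$ with $\ell=\set{t=0}$ and $\td t|_b=\xi$.

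\begin{lem}\label{lem:normal}
There are holomorphic coordinates $(u_e)_{e\in C}$, $z_1,\ldots,z_r$, $w$ on $Y$, centred at $y_0$, where $r=n+1-c$, such that each $u_e/P_e$ is a unit with value $\alpha_e$ at $y_0$, and
\begin{equation}\label{eq:normal}
 t=\sum_{e\in C}u_e-z^2,\qquad z^2=z_1^2+\ldots+z_r^2.
\end{equation}
\end{lem}
\begin{proof}
Let $H$ be the Hessian of $\sum\alpha_eP_e$, and $Z$ the space of vertical vectors at $y_0$ that are annihilated by all $\td P_e$. Linearizing \eqref{eq:landau}, we see that the kernel of the differential of $\Lambda_C\to T$ consists of the pairs $(\dot y,\dot\alpha)\in Z\times\CC^C$ for which
\[
 \sum\dot\alpha_e\,\td P_e+H(\dot y,\cdot)
\]
vanishes on vertical vectors. Since $\lambda$ is simple, the multiples of $\alpha$ are the only linear relations among the vertical parts of the $\td P_e$, and $H|_Z$ is non-degenerate.

The first property and $\sum\alpha_e\td P_e=\td t$ show that the $\td P_e$ and $\td w$ are independent at $y_0$. The submanifold $\set{P_e=0,\,w=0}$ has tangent space $Z$. The function $t-\sum\alpha_eP_e$ is critical at $y_0$, with Hessian $-H$ on vertical vectors. Hence $t$ has a non-degenerate critical point on this submanifold. For small $w$, the nearby critical point solves \eqref{eq:landau}, so its critical value is $t=0$. By the Morse lemma with parameters, $t=-z^2$ on $\set{P_e=0,\ e\in C}$. Extend $z$ to $Y$, write $t+z^2=\sum h_eP_e$, and put $u_e=h_eP_e$. Comparing differentials gives $h_e(y_0)=\alpha_e$.
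\end{proof}

This is the simple pinch of \cite{FFLP}. The nearby solutions sit at $u=z=0$.

\subsection{Cut integrals}
For $t<0$, the mass shell $\set{u=0}$ in the fibre over $(t,w)$ contains the \textbf{vanishing sphere} $\Sph=\set{z\in\RR^r\colon z^2=-t}$. It is empty if $r=0$. On the fibres we have $\td^nq=j\cdot\td u\,\td z/\td t$ with a unit $j$. We may replace $j$ by $-j$ in everything below; this choice orients $\Sph$.

\begin{defn}\label{def:cut}
For a holomorphic germ $\Phi$ on $T_\gamma$ at $\kappa(y_0)$, the \textbf{cut integral} is the integral of $R\Phi\,\td^nq$ over the iterated Leray tube around $\Sph$:
\[
 \Cut(\Phi)=(2\pi\iu)^c\Res_{u=0}\int_{\RR^r}jR\Phi\cdot\delta\Big(t-\sum u_e+z^2\Big)\,\td z\,\td u.
\]
\end{defn}
For $\nu_e=1$, this is the integral in \eqref{eq:cutkosky}, taken over $\Sph$. To expand it, let $g$ be any meromorphic germ at $y_0$ with poles on $\set{\prod_C P_e=0}$. For multi-indices $m\in\NN^C$ and $\beta\in\NN^r$ (where $0\in\NN$), let $g_{m\beta}(w)$ be the coefficient of $z^\beta\prod_e u_e^{-m_e-1}$ in $jg$. Only finitely many $m$ occur. Put
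\[
 \Gamma_\beta=\int_{\RR^r}z^\beta e^{-z^2}\td z
 \qquad\text{and}\qquad
 s(m,\beta)=\frac{r+\abs{\beta}}{2}-\abs{m}-1 .
\]
By homogeneity, $\int z^\beta\delta(z^2-a)\,\td z=\Gamma_\beta\,a^{s}/\Gamma(s+1)$ with $s=s(0,\beta)$. Therefore, with $g=R\Phi$,
\begin{equation}\label{eq:cut-series}
 \Cut(\Phi)=(2\pi\iu)^c\sum_{m,\beta}\frac{g_{m\beta}\Gamma_\beta}{m!}\cdot
 \frac{(-t)^{s(m,\beta)}}{\Gamma(s(m,\beta)+1)}.
\end{equation}

\section{Singular parts}\label{sec:singular}

We keep a simple solution $\lambda$ over $b$ and the coordinates of Lemma~\ref{lem:normal}.

\subsection{Functions modulo holomorphic functions}
\begin{defn}
A \textbf{singular part} is a finite sum of terms $h\,t^s\log^it$, with $h$ holomorphic at $b$, $s\in\CC$ and $i\in\NN$, taken modulo holomorphic germs. The space of singular parts is denoted $\Sing$.
\end{defn}

Differential operators act on $\Sing$. The variation along a counter-clockwise loop in $t$ is a well-defined map from $\Sing$ to multivalued functions. A convenient set of elements is
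\[
 f_s=\Gamma(-s)\,t^s.
\]
For $s$ near some $m\in\NN$, we replace $t^s$ by $t^s-t^m$. This does not change the class and removes the pole, so that $f_m=(-1)^{m+1}t^m\log t/m!$. Then
\begin{equation}\label{eq:fs}
 \partial_tf_s=-f_{s-1},\qquad tf_s=-(s+1)f_{s+1},\qquad
 \Var f_s=-2\pi\iu\,\frac{(e^{\pi\iu}t)^s}{\Gamma(s+1)},
\end{equation}
where the first two identities hold in $\Sing$.

Each singular part has a unique expansion in the $\partial_s^if_s$, with coefficients that are functions of $w$. In it, $i$ is bounded and $s$ runs through finitely many progressions $s'+\NN$. We encode this expansion as a formal series in a variable $\tau$, via $\partial_s^if_s\mapsto\partial_s^i\tau^{-s-1}$. By \eqref{eq:fs},
\begin{equation}\label{eq:laplace}
 t\ \text{acts as}\ \partial_\tau
 \qquad\text{and}\qquad
 \partial_t\ \text{acts as}\ -\tau .
\end{equation}
Termwise integration shows that $\partial_t$ is bijective on $\Sing$. After a change of coordinates, the same holds for any vector field transverse to $\ell$. In particular, \emph{the operators $\partial_{\mu_e}$ with $e\in C$ are invertible on $\Sing$}, because $\alpha_e\neq0$.

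\subsection{Local integration}
For a meromorphic germ $g$ as above, define
\begin{equation}\label{eq:J}
 J(g)=(2\pi\iu)^{c-1}\sum_{m,\beta}\frac{g_{m\beta}\Gamma_\beta}{m!}\,f_{s(m,\beta)}\ \in\Sing .
\end{equation}
For $r=0$ the sum is finite. For $r>0$ it converges, because the quotients $\Gamma_\beta/\Gamma(\frac{r+\abs{\beta}}2)$ are bounded. We set
\[
 \Psi(\Phi)=J(R\Phi).
\]
Comparing \eqref{eq:cut-series} with \eqref{eq:fs}, we find that at $\arg t=-\pi$,
\begin{equation}\label{eq:var-psi}
 \Var\Psi(\Phi)=-\Cut(\Phi).
\end{equation}
The term of \eqref{eq:J} with $m_e=\nu_e-1$ and $\beta=0$ shows that
\begin{equation}\label{eq:leading}
 \Psi(\Phi)=\epsilon(w)\cdot\Phi|_{u=z=0}\cdot f_{s_0}+\text{higher terms},
 \qquad s_0=\frac{n+c-1}{2}-\sum_{e\in C}\nu_e,
\end{equation}
where $\epsilon$ is a unit that does not depend on $\Phi$.

It is useful to regard $J$ also as a map from top forms on $Y$ to top forms on $T$. Namely, $g\,\td^nq\wedge\mathrm{vol}$ is sent to $J(g)\,\mathrm{vol}$, where $\mathrm{vol}$ is a constant volume form on $T$.

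\begin{lem}\label{lem:J}
The map $J$ on forms has the following properties:
\begin{enumerate}
 \item It is linear over holomorphic functions on $T$.
 \item If a holomorphic vector field $\tilde\theta$ on $Y$ lifts a vector field $\theta$ on $T$, then $J$ intertwines the Lie derivatives along $\tilde\theta$ and $\theta$.
 \item It annihilates any form that has no pole on $\set{u_e=0}$, for some $e\in C$.
\end{enumerate}
\end{lem}
\begin{proof}
In the variable $\tau$, the series \eqref{eq:J} is the termwise integral
\[
 (2\pi\iu)^{c-1}\Res_{u=0}\int_{\RR^r}e^{\tau(\sum u_e-z^2)}\,jg\ \td z\,\td u,
\]
and the exponent is $\tau t$ by \eqref{eq:normal}. This shows (3). It also shows that multiplying $g$ by $t$ applies $\partial_\tau$. Hence (1) holds for polynomials in $t$ with coefficients depending on $w$. It extends to power series, because multiples of $t^N$ only affect terms of order tending to infinity with $N$.

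For top forms, the Lie derivative of $\Omega$ along $h\theta$ is the Lie derivative of $h\Omega$ along $\theta$. So by (1), it suffices to check (2) for $\partial_w$, for the lift $\partial_{u_e}$ of $\partial_t$, and for vertical fields. The first case is clear. In the second, integration by parts produces the factor $-\tau$. A vertical field annihilates $t$ and $w$, so the integrand becomes a sum of derivatives in $u$ and $z$, which integrate to zero.
\end{proof}

\subsection{Transfer of differential equations}
Let $\partial_C=\prod_{e\in C}\partial_{\mu_e}$. We work with polynomial differential operators on $T$, with an inverse of $\partial_C$ adjoined. This is an Ore localization, because iterated commutators with $\partial_C$ eventually vanish. Let $\nabla_e=\varpi_*\partial_{q_e}$, a $D$-tuple of constant vector fields on $T$. For $e\in C$, define
\[
 \EE_e=\mu_e\partial_{\mu_e}^2+\tfrac14\nabla_e^2+\big(\nu_e+1-\tfrac D2\big)\partial_{\mu_e}.
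\]
For a linear form $l$ in $p$ and $\mu_\gamma$, write $l(\dv q)=\sum_{e\in C}l_e\cdot q_e$ for $q\in M^C$, and set
\[
 \hat l=l-\tfrac12\sum_{e\in C}(l_e\cdot\nabla_e)\,\partial_{\mu_e}^{-1}.
\]
Finally, let $A$ be a polynomial differential operator on $T_\gamma$. Write it in terms of constant vector fields and linear forms, and extend each linear form to a form $l$ as above. Substituting $\hat l$ for $l$ gives an operator $\hat A$ on $T$.

\begin{lem}\label{lem:transfer}
Let $\int$ be a linear map from a space of functions on $Y$, stable under polynomial differential operators, to a module over the localized operators on $T$. Suppose that it is linear over polynomials on $T$, and that $\int\tilde\theta g=(\varpi_*\tilde\theta)\int g$ for constant vector fields $\tilde\theta$. Then $v=\int R\Phi$ satisfies
\begin{equation}\label{eq:cut-system}
 \EE_e\,v=0\quad(e\in C)
 \qquad\text{and}\qquad
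 \hat l\,v=0\quad\text{whenever}\quad l|_{T_\gamma}=0.
\end{equation}
Furthermore, $\hat A\int R\Phi=\int R\cdot A\Phi$.
\end{lem}
\begin{proof}
The function $R$ satisfies $\partial_{q_e}R=2q_e\partial_{\mu_e}R$, and therefore $\partial_{q_e}^2R=(4q_e^2\partial_{\mu_e}^2+2D\partial_{\mu_e})R$. Since $\Phi$ depends neither on $q$ nor on $\mu_C$,
\[
 \EE_ev=\int\Phi\cdot\big(P_e\partial_{\mu_e}^2+(\nu_e+1)\partial_{\mu_e}\big)R=0.
\]
Likewise $\nabla_ev=2\partial_{\mu_e}\int q_eR\Phi$. Together with $l\circ\varpi=l\circ\kappa+\sum l_e\cdot q_e$, this gives $\hat l\,v=\int R\cdot l|_{T_\gamma}\Phi$. A constant vector field on $T_\gamma$ annihilates $R$, so it acts on $v$ by differentiating $\Phi$. All claims follow.
\end{proof}

By Lemma~\ref{lem:J}, this applies to $J$. It also applies to the Feynman integral.

\begin{prop}\label{prop:global}
Let $Q$ be one of the operators in \eqref{eq:cut-system}, or $Q=\hat A$ for some $A$ with $AI_\gamma=0$. Then for large $N$, the differential operator $\partial_C^NQ$ annihilates every element of $\Br_G$.
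\end{prop}
\begin{proof}
Restrict to real momenta and positive masses. Consider the span of all products of a polynomial, integer powers of the $P_e$ with $e\in C$, and a derivative of $I_\gamma$. The derivatives of $I_\gamma$ grow at most polynomially in $k$, locally uniformly in $\mu$, as one sees from the parametric formula \eqref{eq:param} below. Hence for each $g$ in this span, $\partial_C^Ng$ decays on the fibres faster than any prescribed power, once $N$ is large. Define
\[
 \textstyle\int g=\partial_C^{-N}\int(\partial_C^Ng)\ \td^nq
\]
in the module of smooth functions localized at $\partial_C$. Differentiation under the integral sign shows that this is independent of $N$ and compatible with constant vector fields. It is linear over polynomials, because $\partial_C$ and $\mu_e$ obey the same commutation rule on $Y$ as on $T$.

By \eqref{eq:factor}, $\int RI_\gamma=I_G$. So Lemma~\ref{lem:transfer} gives $QI_G=0$ in the localized module, which means that $\partial_C^NQI_G=0$ for large $N$. This equation has polynomial coefficients and thus holds for every branch.
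\end{proof}

\subsection{Classification of singular solutions}
\begin{prop}\label{prop:rigid}
The map $\Psi$ is an isomorphism from the holomorphic germs on $T_\gamma$ at $\kappa(y_0)$ onto the space of solutions $v\in\Sing$ of \eqref{eq:cut-system}.
\end{prop}
\begin{proof}
Lemma~\ref{lem:transfer} shows that $\Psi(\Phi)$ is a solution. The map $\kappa\colon\Lambda_C\to T_\gamma$ is a submersion, so $\Psi$ is injective by \eqref{eq:leading}.

Let $v\neq0$ be a solution. Differential operators preserve the class of an exponent modulo $\ZZ$, so we may assume that only one class occurs in $v$. Let $s$ be the lowest exponent. The corresponding part $\lead(v)$ of the series is $\tau^{-s-1}$ times a polynomial in $\log\tau$ with coefficients depending on $w$. We view it as a function on $\Lambda_C$ near $\lambda$, via $(w,\tau)\mapsto-\tau\,\td t$.

Consider a differential operator $Q$ of order $m$ whose principal symbol vanishes on $\Lambda_C$. Assign degree $1$ to $\partial_t$, degree $-1$ to $t$, and degree $0$ to $w$ and $\partial_w$. Then $Q$ has no part of degree $m$, and its part of degree $m-1$ has the form
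\[
 a(w)\,t\partial_t^m+\big(\theta+a'(w)\big)\partial_t^{m-1}
\]
with a vector field $\theta$ in $w$. By \eqref{eq:laplace}, this part acts as
\begin{equation}\label{eq:transport}
 (-\tau)^{m-1}\big(\theta-a\,\tau\partial_\tau+a'\big).
\end{equation}
The first order part of \eqref{eq:transport} is the Hamiltonian vector field of the symbol of $Q$, restricted to $\Lambda_C$. If $Qv=0$, then \eqref{eq:transport} annihilates $\lead(v)$.

Apply this to $Q=\EE_e$ and $Q=\partial_C\hat l$, and to the two solutions $v$ and $\Psi(1)$. Since $\lead\Psi(1)=\epsilon\,\tau^{-s_0-1}$ has no zeros, the quotient
\[
 \phi=\lead(v)/\lead\Psi(1)
\]
is annihilated by the Hamiltonian vector fields of the symbols. In terms of \eqref{eq:chi}, these symbols are
\[
 \alpha_e^2\cdot(\mu_e\circ\chi^{-1})
 \qquad\text{and}\qquad
 \Big(\prod_{e\in C}\alpha_e\Big)\cdot(l\circ\chi^{-1}).
\]
The linear forms $\mu_e$ and $l$ that occur here span $T_\gamma^\perp$. Their Hamiltonian vector fields are the translations along the second factor of $T_\gamma\times T_\gamma^\perp$. Since $\chi$ is canonical, $\phi$ is constant on the fibres of $\kappa\colon\Lambda_C\to T_\gamma$. So $\phi=\Phi\circ\kappa$ for a holomorphic germ $\Phi$.

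The fibres of $\kappa$ are invariant under rescaling $\xi$, so $\phi$ is independent of $\tau$. We conclude that \emph{every non-zero solution has lowest exponent $s_0$}. By \eqref{eq:leading}, the solution $v-\Psi(\Phi)$ has no term with this exponent. Hence it is zero.
\end{proof}

\begin{rem}\label{rem:choices}
Another choice of coordinates changes $\Psi$ only by a constant factor. Indeed, by Proposition~\ref{prop:rigid} and Lemma~\ref{lem:transfer}, the two maps differ by an automorphism of the space of germs that commutes with all polynomial differential operators. Such an automorphism preserves the powers of the maximal ideal, so it is multiplication by the image of $1$, and this image has zero derivative.
\end{rem}

\section{The physical sheet}\label{sec:physical}

Fix a real form $M_\RR=(\iu\RR)^{D'}\times\RR^{D-D'}$ of $M$. The case $D'=1$ is Minkowski space. From now on, a point of $T$ or $Y$ is called \textbf{real} if its momenta lie in $M_\RR$ and all $\mu_e$ are real. We orient imaginary axes from $+\iu\infty$ to $-\iu\infty$. Then, in every signature,
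\begin{equation}\label{eq:fresnel}
 \int_{M_\RR}e^{-\iu\eta q^2}\,\td^Dq=\Big(\frac{\pi}{\iu\eta}\Big)^{D/2}
 \quad\text{for}\quad\eta>0.
\end{equation}
We write $\equiv$ for equality of distributions modulo real analytic functions. The notion of a pinch of a real integral is defined in Appendix~\ref{sec:real}.

\subsection{Parametric representation}
For $\alpha\in\RR_{>0}^E$, the function $\sum_e\alpha_eP_e$ has a unique critical point $q(\alpha)$ on $\set{\dv q=p}$. Let $\Theta_G(\alpha;p,\mu)$ be the critical value. It is homogeneous of degree one in $\alpha$, and
\begin{equation}\label{eq:dTheta}
 \partial\Theta_G/\partial\alpha_e=q_e(\alpha)^2+\mu_e.
\end{equation}
Let $\UU_G=\sum_F\prod_{e\notin F}\alpha_e$, summed over the maximal spanning forests. This is the determinant of the form $\sum\alpha_eq_e^2$ on $H_1(G)$. Gaussian integration gives the familiar formula
\begin{equation}\label{eq:param}
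 I_G=\Gamma(\omega)\int\frac{\sigma_G}{\Theta_G^{\omega}},
 \qquad
 \sigma_G=\frac{\pi^{Dh_1(G)/2}}{\UU_G^{D/2}}\,
 \delta\Big(1-\sum\alpha_e\Big)\prod_{e\in E}\frac{\alpha_e^{\nu_e-1}\td\alpha_e}{\Gamma(\nu_e)},
\end{equation}
where $\omega=\omega(E)$.

We replace the simplex by the compact manifold with corners $X$ that is obtained by blowing up all its faces. It has one chart $\rho_i=\alpha_{e_{i+1}}/\alpha_{e_i}\in[0,\infty)$ for each ordering of the edges; these are the sectors of Hepp \cite{Hepp}. In each chart, one monomial of $\UU_G$ divides all the others. Hence $\sigma_G$ is a positive analytic density times powers of the $\rho_i$, with exponents greater than $-1$ by \eqref{eq:conv}. By Kirchhoff's formula, $q(\alpha)$ is the average of the flows supported on the forests $F$, with weights $\prod_{e\notin F}\alpha_e/\UU_G$. So $q(\alpha)$ and $\Theta_G$ are analytic on $X$. For the same reasons, on $X$ the function $\Theta_\gamma$ is analytic and $\UU_\gamma$ is a monomial times a unit, for every subgraph $\gamma$.

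Formula \eqref{eq:param} continues $I_G$ to the open set of parameters where $\operatorname{Im}\Theta_G<0$ on all of $X$. This set is connected, since subtracting $\iu\varepsilon$ from each $\mu_e$ subtracts $\iu\varepsilon$ from $\Theta_G$. The \textbf{physical branch} $I_G^+$ is the boundary value on the real points, given by \eqref{eq:param} with $\Theta_G-\iu0$.

\begin{defn}
A solution of the Landau equations with support $C$ is \textbf{positive} if it lies over a real point and $\alpha_e>0$ for all $e\in C$.
\end{defn}

A positive solution over a given point is determined by $\alpha$, and its momenta are real. Each open face of $X$ submerses onto an open face of the simplex, with some support $C$. There, $\Theta_G$ restricts to $\Theta_{G/\gamma}$. By \eqref{eq:dTheta}, the pinches of $\Theta_G$ on $X$ are therefore exactly the preimages of the positive solutions. Lemma~\ref{lem:nopinch} now gives Landau's criterion: \emph{$I_G^+$ is analytic at every real point with no positive solution}. Such points form an open set, and near each of them $I_G^+$ is a branch of $I_G$.

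\subsection{Cutkosky's theorem}
At a simple positive solution, we take $t$ and $w$ real and use the real Morse lemma in Lemma~\ref{lem:normal}. On the real points of $Y$, each $u_e$ is then real, and each $z_i$ is either real or purely imaginary. We fix the sign of $j$ so that integration of $j\,\td u\,\td z$ over the oriented axes agrees with integration of $\td t\,\td^nq$.

\begin{thm}\label{thm:physical}
Let $b\in T$ be a real point. Suppose that
\begin{enumerate}
 \item up to scale, there is exactly one positive solution $(y_0,\xi)$ over $b$, with support $C$,
 \item this solution is simple, and
 \item the graph $\gamma=E\setminus C$ has no positive solution over $\kappa(y_0)$.
\end{enumerate}
Then near $b$ we have
\begin{equation}\label{eq:physical}
 I_G^+\equiv\Psi(I_\gamma^+)(t-\iu0,w).
\end{equation}
In particular, $I_G^+|_{t>0}$ continues to $t<0$ through either half-plane, and the two continuations differ by
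\[
 I_G(t-\iu0)-I_G(t+\iu0)=\Cut(I_\gamma^+).
\]
\end{thm}

\begin{rem}
In Minkowski space with positive masses, the cut momenta are timelike. A vector in $Z$ has $\dot q_e\perp q_e$, so each $\dot q_e$ is spacelike or zero, and $H|_Z$ is positive definite. Then all $z_i$ are real, and $\Sph$ is a component of the real mass shell, on which the sign of each energy is fixed. This is the usual form of \eqref{eq:cutkosky}. In other signatures, $\Sph$ need not be real.
\end{rem}

The second claim of the theorem follows from the first by \eqref{eq:var-psi}. We prove \eqref{eq:physical} in two steps: we compute the singularity of an integral over a small ball, and then we show that the rest of momentum space does not contribute.

\subsection{The integral over a ball}
Choose a real linear trivialization of $\varpi$, and let $W$ be a small closed ball in the real fibre, centred at $y_0$. By \eqref{eq:normal}, the functions $(P_e)_{e\in C}$ have no pinch near $y_0$, except at $u=z=0$. They have no pinch on $\partial W$ over $b$ either, because the squared distance from $y_0$ has only finitely many critical values on each of the semialgebraic strata. By Lemma~\ref{lem:nopinch}, the integrals over $W$ below are analytic for $t\neq0$, and modulo analytic functions they are independent of the radius.

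\begin{lem}\label{lem:ball}
Let $g$ be a meromorphic germ at $y_0$ with poles on $\set{\prod_CP_e=0}$, regarded as a distribution via $P_e-\iu0$. Then $\int_Wg\,\td^nq\equiv J(g)(t-\iu0,w)$.
\end{lem}
\begin{proof}
Let $\Delta$ be the difference of both sides, viewed as a map on top forms. It takes values in distributions that are analytic for $t\neq0$, modulo analytic functions. On this quotient $\partial_t$ is injective. Moreover, $\Delta$ has the three properties of Lemma~\ref{lem:J}. For integration over $W$, property (2) holds because the boundary term in Stokes' formula has no pinch. Property (3) holds because removing one of the $P_e$ removes the pinch.

Put $\Omega_0=\td u\,\td z\,\td w/\prod u_e$. We first reduce the claim to $\Delta(\Omega_0)=0$. By (3), and by (2) for the fields $\partial_{u_e}$, it suffices to consider forms $h(z,w)\,\Omega_0$.

Suppose $r\geq2$. For a rotation field $\theta\in\mathfrak{so}(r)$, we have $h\circ e^{\theta}-h=\theta\int_0^1h\circ e^{a\theta}\,\td a$. Averaging over $SO(r)$ shows that $h$ is a function $h_0(z^2,w)$ plus a sum of terms $(z_i\partial_{z_{i'}}-z_{i'}\partial_{z_i})h_{ii'}$. Rotations are vertical and preserve $\Omega_0$, so these terms do not contribute. If $r=1$, write instead $h=h_0(z^2,w)+zh_1(z^2,w)$. Since $z^2=\sum u_e-t$, property (3) allows us to replace $z^2$ by $-t$. By (1), only $\Omega_0$ remains, together with $z\Omega_0$ if $r=1$. Applying (2) to $\Omega_0$ and the vertical field $\partial_z+2z\partial_{u_e}$ gives $\partial_t\Delta(z\Omega_0)=0$, hence $\Delta(z\Omega_0)=0$.

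Now write $\int_W\Omega_0=K(t,w)\,\td t\,\td w$. The field $\sum u_e\partial_{u_e}+\frac12\sum z_i\partial_{z_i}$ lifts $t\partial_t$ and multiplies $\Omega_0$ by $r/2$. Thus $(t\partial_t-s)K\equiv0$ with $s=r/2-1$. Up to a smooth function, $K$ is unchanged if we insert a cutoff near $u=z=0$ that is a product of cutoffs in the single variables. The Fourier transform in $t$ then factorizes by \eqref{eq:normal}. Up to rapidly decreasing terms, it equals
\[
 (2\pi\iu)^c\Big(\frac{\pi}{\iu\eta}\Big)^{r/2}\quad\text{for}\quad\eta\to+\infty,
 \qquad\text{and}\qquad 0\quad\text{for}\quad\eta\to-\infty.
\]
Lemma~\ref{lem:euler} gives $K\equiv(2\pi\iu)^{c-1}\pi^{r/2}f_s(t-\iu0)$, in agreement with \eqref{eq:J}.
\end{proof}

\subsection{Localization}
\begin{proof}[Proof of Theorem~\ref{thm:physical}]
By (3), we can choose $W$ so small that $\gamma$ has no positive solution over $\kappa(W)$. Then $I_\gamma^+$ is analytic there, and by Lemma~\ref{lem:ball} it suffices to show that
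\[
 I_G^+\equiv I_W,\qquad\text{where}\quad
 I_W=\int_W\prod_{e\in C}(P_e-\iu0)^{-\nu_e}\cdot I_\gamma^+\ \td^nq.
\]
Combining the cut propagators with \eqref{eq:param} for $\gamma$, we obtain
\begin{equation}\label{eq:IW}
 I_W=\Gamma(\omega+\tfrac n2)\int_{X\times W}\frac{\sigma'\ \td^nq}{(F-\iu0)^{\omega+n/2}},
 \qquad F=\sum_{e\in C}\alpha_eP_e+\Theta_\gamma .
\end{equation}
Here $\sigma'$ is $\sigma_G$ with $h_1(G)$ and $\UU_G$ replaced by $h_1(\gamma)$ and $\UU_\gamma$. Normalize the positive solution $\alpha^0$ to lie in the simplex, and let $\Sigma\subset X$ be its preimage. By (1), all pinches of $\Theta_G$ over $b$ lie in $\Sigma$.

We claim that all pinches of $F$ over $b$ lie in $\Sigma\times\set{y_0}$. Consider a pinch on a face with support $S\subseteq E$. All derivatives $\partial F/\partial\alpha_e$ with $e\in S$ vanish there. If $S$ met $\gamma$, this would give a positive solution for $\gamma$ over $\kappa(W)$. So $S\subseteq C$ and $F=\sum_S\alpha_eP_e$ on this face. We thus have a pinch of the functions $(P_e)_{e\in C}$ on $W$. It must be $y_0$, with multipliers $\alpha^0$.

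Near $\Sigma$, the function $F$ is a non-degenerate quadratic polynomial in the loop momenta of $G/\gamma$. Its critical value is $\Theta_G$, and its critical point is close to the centre of $W$. Its quadratic part is given by a positive definite matrix with determinant $\UU_G/\UU_\gamma$, namely a Schur complement. By \eqref{eq:fresnel} and Lemma~\ref{lem:gauss},
\begin{equation}\label{eq:gauss-applied}
 \Gamma(\omega+\tfrac n2)\,\sigma'\int_W\frac{\td^nq}{(F-\iu0)^{\omega+n/2}}
 =\frac{\Gamma(\omega)\,\sigma_G}{(\Theta_G-\iu0)^\omega}+h\,\sigma',
\end{equation}
where $h$ is analytic near $\Sigma\times\set{b}$.

Let $d=\abs{\alpha-\alpha^0}^2$, a function on $X$ with zero set $\Sigma$. Take $\delta>0$ so small that \eqref{eq:gauss-applied} holds on $\set{d\leq\delta}$. By Sard's theorem, we may assume that $\delta$ is a regular value of $d$ on each face of $X$, and on the intersection of each face with $\set{\Theta_G=0}\setminus\Sigma$. Then $\Theta_G$ has no pinch on the manifold with corners $\set{d\geq\delta}$.

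Neither has $F$ a pinch on $\set{d\geq\delta}\times W$. Only the new faces in $\set{d=\delta}$ need to be checked. A pinch there in the interior of $W$ would sit at the critical point of the quadratic polynomial, and so would give a pinch of $\Theta_G$. On $\partial W$, the function $F$ has no critical zero when $\alpha\in\Sigma$, because it is then a non-degenerate quadratic form centred at $y_0$. This remains true for small $\delta$.

By Lemma~\ref{lem:nopinch}, the region $\set{d\geq\delta}$ contributes analytic functions to both \eqref{eq:param} and \eqref{eq:IW}. Integrating \eqref{eq:gauss-applied} over $\set{d\leq\delta}$ shows that $I_W\equiv I_G^+$.
\end{proof}

\subsection{Generic masses}
\begin{prop}\label{prop:generic}
Fix any real momenta $p$. For all $\mu\in\RR^E$ outside a semialgebraic set of codimension at least two, either there is no positive solution over $(p,\mu)$, or the hypotheses of Theorem~\ref{thm:physical} hold.
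\end{prop}
\begin{proof}
Up to scale, the positive solutions with support $C$ and momenta $p$ are parametrized by $\mu_\gamma$ and a point $\alpha$ of an open simplex. These form a manifold of dimension $\abs{E}-1$, which maps to $\RR^E$ by $\mu_e=-q_e(\alpha)^2$ for $e\in C$. A solution is simple exactly where this map is an immersion. By the semialgebraic Sard theorem, the non-simple solutions have an image of dimension at most $\abs{E}-2$.

The union of the images over all $C$ is semialgebraic, so it is a smooth hypersurface outside a set of dimension at most $\abs{E}-2$. At the remaining points, the vector $\alpha\in\RR^E$ of any simple positive solution is normal to this hypersurface. It is therefore unique up to scale. This gives (1) and (2).

For fixed $\alpha$, the momenta $k$ of $\kappa(y_0)$ do not depend on $\mu_\gamma$. By the same parametrization, the masses $\mu_\gamma$ for which $\gamma$ has a positive solution with momenta $k$ form a set of dimension at most $\abs{\gamma}-1$. Hence (3) also fails only in dimension at most $\abs{E}-2$.
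\end{proof}

\section{Arbitrary sheets}\label{sec:sheets}

\subsection{Branches}
After the substitution $\alpha_e\mapsto\alpha_e^2$, formula \eqref{eq:param} is the integral of an algebraic form over a compact relative cycle that avoids its singularities. We use the regularity theorem for such integrals \cite{Nilsson,Deligne}, in the following form. There is an algebraic hypersurface in $T$ such that $I_G$ continues along every path in its complement, the space $\Br_G$ is finite-dimensional, and its elements have moderate growth. In particular, near a smooth point of that hypersurface with local equation $t$, each of them is a finite sum of terms $h\,t^s\log^it$ with holomorphic $h$.

\begin{lem}\label{lem:wronski}
At a generic point of $T_\gamma$, a holomorphic germ $\Phi$ belongs to $\Br_\gamma$ if $A\Phi=0$ for every polynomial differential operator $A$ with $AI_\gamma=0$.
\end{lem}
\begin{proof}
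Write a basis of $\Br_\gamma$ as a vector $\vec f$ with $N$ entries. Choose monomial derivatives $A_1=1,A_2,\ldots,A_N$ such that the vectors $A_i\vec f$ are generically independent. By Cramer's rule, the first derivatives of each $A_i\vec f$ are linear combinations of $A_1\vec f,\ldots,A_N\vec f$. The coefficients are single-valued and of moderate growth, hence rational. By hypothesis, $\Phi$ satisfies the same relations. Away from their poles, $\Phi$ is therefore determined by the $N$ values of $A_i\Phi$ at one point. So the space of all such $\Phi$ has dimension at most $N$, and it contains $\Br_\gamma$.
\end{proof}

\subsection{Cutkosky's theorem on every sheet}
\begin{thm}\label{thm:main}
Let $C$ be a cut such that $L_C$ is a hypersurface, and let $b$ be a generic point of $L_C$. Then for every $f\in\Br_G$ there is a unique $\Phi_f\in\Br_\gamma$ such that $f-\Psi(\Phi_f)$ is holomorphic at $b$. In particular,
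\[
 \Var f=-\Cut(\Phi_f).
\]
The linear map $\Br_G\to\Br_\gamma$, $f\mapsto\Phi_f$, is surjective.
\end{thm}
Here $\Br_G$ is taken at a point near $b$ with $t<0$, and $\Br_\gamma$ at $\kappa(y_0)$, where $y_0$ is the pinch over $b$.

\begin{proof}
Let $T_\gamma^\circ\subseteq T_\gamma$ be a dense Zariski open set on which all branches of $I_\gamma$ are holomorphic and Lemma~\ref{lem:wronski} applies. Enlarge the singular hypersurface of $I_G$ so that it contains $L_C$. Let $\Lambda^\circ\subseteq\Lambda_C$ consist of the simple solutions that lie over smooth points of this hypersurface and have $\kappa(y)\in T_\gamma^\circ$. It is dense and Zariski open, so it contains the solutions over a generic point $b$.

Take a solution in $\Lambda^\circ$. Each $f\in\Br_G$ defines a singular part $v\in\Sing$. Since $\partial_C$ is invertible on $\Sing$, Proposition~\ref{prop:global} shows that $v$ solves \eqref{eq:cut-system}. By Proposition~\ref{prop:rigid}, $v=\Psi(\Phi_f)$ for a unique germ $\Phi_f$. If $AI_\gamma=0$, then
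\[
 \Psi(A\Phi_f)=\hat A\,v=0
\]
by Lemma~\ref{lem:transfer} and Proposition~\ref{prop:global}. So $A\Phi_f=0$, and Lemma~\ref{lem:wronski} gives $\Phi_f\in\Br_\gamma$. The formula for the variation is \eqref{eq:var-psi}.

It remains to prove surjectivity. A path in $\Lambda^\circ$ can be pushed off $L_C$ in a normal direction on which $\xi$ is positive. We continue $f$ along the displaced path, and $\Phi_f$ along the image of the path under $\kappa$. The identity between their singular parts persists, up to the constant factors of Remark~\ref{rem:choices}. Therefore the images of $\Br_G$ form a local subsystem of $\kappa^*\Br_\gamma$ on $\Lambda^\circ$. Now $\Lambda^\circ$ is a dense Zariski open subset of $T_\gamma^\circ\times T_\gamma^\perp$. So it is connected, and its fundamental group surjects onto that of $T_\gamma^\circ$. Since $\Br_\gamma$ is spanned by the continuations of any one branch, it suffices to find a single point of $\Lambda^\circ$ where the image contains a branch of $I_\gamma$.

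By \eqref{eq:landau-solved}, the positive solutions are Zariski dense in $\Lambda_C$. Choose one in $\Lambda^\circ$ such that $b$ lies on no $L_{C'}$ with $C'\neq C$, the solution over $b$ with support $C$ is unique up to scale, and $\kappa(y_0)$ lies on no Landau variety of $\gamma$. These conditions exclude only proper subvarieties of $\Lambda_C$. Then Theorem~\ref{thm:physical} applies, and the branch $f=I_G^+$ has $\Phi_f=I_\gamma^+$.
\end{proof}

\subsection{Local monodromy}
\begin{cor}\label{cor:rank}
In the situation of Theorem~\ref{thm:main}:
\begin{enumerate}
 \item Some branch of $I_G$ is singular along $L_C$. Every branch that is singular there has the leading behaviour $f_{s_0}$ of \eqref{eq:leading}.
 \item If $n-c$ is odd, then $\Var\circ\Var=0$ on $\Br_G$. If $n-c$ is even, then $\Var\circ\Var=-2\Var$.
 \item If $c\leq n$ and $\nu_e=1$ for all $e\in C$, then $\Var$ has rank $\prod_i\dim\Br_{\gamma_i}$, where $\gamma_i$ are the connected components of $\gamma$.
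\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from surjectivity and \eqref{eq:leading}. All exponents in \eqref{eq:J} lie in $s_0+\ZZ$. They are integers if $n-c$ is odd, and half-integers otherwise, so (2) follows from \eqref{eq:fs}. In case (3), $s_0=r/2-1>-1$, so $\Var f_{s_0}\neq0$ and $\Cut$ is injective. The rank is then $\dim\Br_\gamma$. The factors $I_{\gamma_i}$ depend on separate variables, hence $\Br_\gamma=\bigotimes_i\Br_{\gamma_i}$.
\end{proof}

\appendix

\section{Singularities of real integrals}\label{sec:real}

Let $X$ be a compact submanifold with corners of a real analytic manifold, and let $b$ range over a real parameter space. Let $F_1,\ldots,F_m$ be real analytic, real-valued functions on the product, whose differentials in $b$ are linearly independent.

\begin{defn}
A point of $X$ is a \textbf{pinch} over $b$ if there are multipliers $\alpha_i\geq0$, not all zero, such that at this point each $\alpha_iF_i$ vanishes, and $\sum\alpha_i\,\td F_i$ vanishes on the tangent space of the face of $X\times\set{b}$ that contains it.
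\end{defn}

\begin{lem}\label{lem:nopinch}
Let $\sigma$ be a density that is locally the product of an analytic density, depending analytically on $b$, with powers of the corner coordinates whose exponents exceed $-1$. If there is no pinch over $b$, then $\int_X\sigma\prod_i(F_i-\iu0)^{-s_i}$ is analytic near $b$. If the integrand is multiplied by a smooth function that vanishes near all pinches, the integral is smooth near $b$.
\end{lem}
\begin{proof}
We use the rules for smooth and analytic wave front sets under pullback, product and proper integration \cite[\S\S8.2, 8.5]{Hoermander}. The wave front set of $(F_i-\iu0)^{-s_i}$ consists of multiples of $\td F_i$ of one fixed sign, at points where $F_i=0$. That of $\sigma$, extended by zero, is conormal to the faces and has no component in $b$. So the product is defined, and its wave front set is contained in the sums of such covectors. A singularity of the integral requires a non-zero sum whose component along $X$ vanishes. This is a pinch.
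\end{proof}

By the Fourier transform of a germ $K(t,w)$ we mean $\int e^{\iu\eta t}\vartheta(t)K\,\td t$, with a cutoff $\vartheta$ near $t=0$. Its asymptotics are understood weakly in $w$. Up to rapidly decreasing terms, the transform of $f_s(t-\iu0)$ is $2\pi\iu\,(\iu\eta)^{-s-1}$ for $\eta\to+\infty$ and zero for $\eta\to-\infty$. For $f_s(t+\iu0)$, the two ends are interchanged.

\begin{lem}\label{lem:euler}
Let $K(t,w)$ be a germ of a distribution, analytic for $t\neq0$, with $(t\partial_t-s)K\equiv0$. Suppose that, up to rapidly decreasing terms, $K$ has the same Fourier transform as $a(w)f_s(t-\iu0)$, where $a$ is analytic. Then $K\equiv a(w)f_s(t-\iu0)$.
\end{lem}
\begin{proof}
The equation with an analytic right-hand side can be solved by a power series in $t$, plus a multiple of $f_s(t-\iu0)$ if $s\in\NN$. The homogeneous distributions of degree $s$ on the line form a space of dimension two. Hence
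\[
 K\equiv a_-f_s(t-\iu0)+a_+f_s(t+\iu0)+a_0t^s,
\]
where the coefficients are distributions in $w$, and $a_0=0$ unless $s\in\NN$. The Fourier transform gives $a_-=a$ and $a_+=0$. Then $a_0$ is analytic, because $K$ is analytic for $t\neq0$.
\end{proof}

\begin{lem}\label{lem:gauss}
Let $W\subset\RR^n$ be a closed ball, $v_0$ a point near its centre, $Q$ a non-degenerate real quadratic form and $\omega>0$. Define $N(Q)$ by $\int e^{-\iu\eta Q(v)}\td^nv=N(Q)(\iu\eta)^{-n/2}$ for $\eta>0$. Then near $t=0$,
\[
 \Gamma(\omega+\tfrac n2)\int_W\frac{\td^nv}{(t+Q(v-v_0)-\iu0)^{\omega+n/2}}
 \equiv\frac{N(Q)\,\Gamma(\omega)}{(t-\iu0)^{\omega}}
\]
modulo functions that are analytic in $(t,Q,v_0)$.
\end{lem}
\begin{proof}
There is no pinch on $\partial W$, and the only pinch in the interior is $v=v_0$ over $t=0$. Apply the field $t\partial_t+\frac12(v-v_0)\cdot\partial_v$ and Stokes' formula. By Lemma~\ref{lem:nopinch}, the left-hand side $K$ satisfies $(t\partial_t+\omega)K\equiv0$. After inserting a cutoff near $v_0$, its Fourier transform is $2\pi\iu\,N(Q)(\iu\eta)^{\omega-1}$ for $\eta\to+\infty$ and zero for $\eta\to-\infty$, up to rapidly decreasing terms. Now use Lemma~\ref{lem:euler} with $s=-\omega$.
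\end{proof}

Both sides of this identity are boundary values, so it persists for small $t$ with $\operatorname{Im}t<0$. This justifies the substitution $t=\Theta_G$ in \eqref{eq:gauss-applied}.

\begin{thebibliography}{99}

\bibitem{ABDG}
S.~Abreu, R.~Britto, C.~Duhr and E.~Gardi, \emph{Cuts from residues: the one-loop case}, JHEP \textbf{06} (2017) 114, arXiv:1702.03163.

\bibitem{BlochKreimer}
S.~Bloch and D.~Kreimer, \emph{Cutkosky rules and Outer Space}, arXiv:1512.01705.

\bibitem{BDHM}
R.~Britto, C.~Duhr, H.~S. Hannesdottir and S.~Mizera, \emph{Cutting-edge tools for cutting edges}, arXiv:2402.19415.

\bibitem{Cutkosky}
R.~E. Cutkosky, \emph{Singularities and discontinuities of Feynman amplitudes}, J. Math. Phys. \textbf{1} (1960) 429--433.

\bibitem{Deligne}
P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

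\bibitem{FFLP}
D.~Fotiadi, M.~Froissart, J.~Lascoux and F.~Pham, \emph{Applications of an isotopy theorem}, Topology \textbf{4} (1965) 159--191.

\bibitem{HMSV}
H.~S. Hannesdottir, A.~J. McLeod, M.~D. Schwartz and C.~Vergu, \emph{Constraints on sequential discontinuities from the geometry of on-shell spaces}, JHEP \textbf{07} (2023) 236, arXiv:2211.07633.

\bibitem{Hepp}
K.~Hepp, \emph{Proof of the Bogoliubov--Parasiuk theorem on renormalization}, Comm. Math. Phys. \textbf{2} (1966) 301--326.

\bibitem{Hoermander}
L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{KashiwaraKawai}
M.~Kashiwara and T.~Kawai, \emph{Holonomic systems of linear differential equations and Feynman integrals}, Publ. RIMS \textbf{12} Suppl. (1977) 131--140.

\bibitem{KawaiStapp}
T.~Kawai and H.~P. Stapp, \emph{Discontinuity formula and Sato's conjecture}, Publ. RIMS \textbf{12} Suppl. (1977) 155--232.

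\bibitem{Landau}
L.~D. Landau, \emph{On analytic properties of vertex parts in quantum field theory}, Nucl. Phys. \textbf{13} (1959) 181--192.

\bibitem{LOP}
P.~V. Landshoff, D.~I. Olive and J.~C. Polkinghorne, \emph{The hierarchical principle in perturbation theory}, Nuovo Cimento A \textbf{43} (1966) 444--453.

\bibitem{Muehlbauer}
M.~M\"uhlbauer, \emph{Cutkosky's theorem for massive one-loop Feynman integrals -- Part 1}, Lett. Math. Phys. \textbf{112} (2022), arXiv:2206.08402.

\bibitem{Nilsson}
N.~Nilsson, \emph{Some growth and ramification properties of certain integrals on algebraic manifolds}, Ark. Mat. \textbf{5} (1965) 463--476.

\bibitem{Pham:diffusion}
F.~Pham, \emph{Singularit\'es des processus de diffusion multiple}, Ann. Inst. H. Poincar\'e A \textbf{6} (1967) 89--204.

\bibitem{Pham:book}
F.~Pham, \emph{Singularities of integrals: homology, hyperfunctions and microlocal analysis}, Universitext, Springer, 2011.

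\bibitem{SKK}
M.~Sato, T.~Kawai and M.~Kashiwara, \emph{Microfunctions and pseudo-differential equations}, in Lecture Notes in Math. 287, Springer, 1973, 265--529.

\bibitem{SMJO}
M.~Sato, T.~Miwa, M.~Jimbo and T.~Oshima, \emph{Holonomy structure of Landau singularities and Feynman integrals}, Publ. RIMS \textbf{12} Suppl. (1977) 387--438.

\end{thebibliography}

\end{document}
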